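\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{\emph{#1}}\ }
\newcommand{\dv}{\operatorname{div}}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathbf A}
\newcommand{\EE}{\mathbb E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}

\begin{document}

\title{Interface Regularization and Asymptotic Stability of Weak Solutions to a Multilayered Navier--Stokes--Wave--Lam\'e System with Moving Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear multilayered fluid-structure interaction (FSI) of Muha and \v{C}ani\'c. A 2-D Navier--Stokes fluid fills a channel whose moving wall consists of a ``thin'' layer (the 1-D wave equation) and a ``thick'' layer (2-D elasticity). Neither layer is damped. We determine the long-time behavior of every finite energy weak solution for which the width of the channel stays bounded away from zero. No smallness or additional regularity is assumed.

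The first result is a regularization property of the interface, for which the energy gives only H\"older continuity: on the time interval $[n,n+1]$ it is Lipschitz above a length scale $\delta_n$, where $\sum\delta_n<\infty$. The second and main result is strong stability: the energy of the thick layer tends to zero, the wall flattens uniformly, and the total energy tends to zero in the mean over unit time intervals. Lastly, we show that the decay can be arbitrarily slow.

\vskip.3cm
\noindent\textbf{Key terms:} Fluid-structure interaction, multilayered structure, moving boundary, weak solutions, strong stability
\end{abstract}

\section{Introduction}

\subsection{Motivation and Literature}

The walls of large arteries consist of thick layers separated by thin elastic laminae. As a benchmark for blood flow in such vessels, Muha and \v{C}ani\'c \cite{MC} proposed a moving boundary problem in which the Navier--Stokes equations are coupled to a thick elastic solid through a thin elastic interface with mass. They constructed finite energy weak solutions, which exist until the channel collapses. All dissipation in this model takes place in the fluid, and the fluid does not touch the thick layer. It is therefore a basic question whether viscosity brings the whole system to rest, and what part the thin layer plays in this.

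Avalos, Geredeli and Muha \cite{AGM} took up this question for a linear simplification of \cite{MC}, a heat-wave-wave system with a fixed interface. They proved that all of its finite energy solutions tend to zero, and in \cite{AGM2} they obtained a rational rate for smooth data. Strong stability was extended to a multilayered Lam\'e-heat system in \cite{AG}, and studied for Stokes flow in \cite{G}. These works are all linear and rest on spectral or resolvent criteria. The smoothing caused by an interface with mass was likewise quantified in linear models \cite{HZ,M15}. For nonlinear multilayered models, the literature concerns the existence of weak or time-periodic solutions; see \cite{MC,MR,BMR}.

For nonlinear FSI with a single thick layer, Lasiecka and Lu \cite{LL} proved asymptotic stability at the finite energy level when the interface is fixed. When it moves, the results known to us concern small and smooth solutions. Most of them use damping in the structure \cite{IKLT,KO,IKO}; see also \cite{BKLM} for a damped plate. Coutand \cite{Co} treats an undamped wave equation near a flat equilibrium.

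Here we answer the stability question for the model of \cite{MC} itself, in its natural class of weak solutions. We know of no earlier strong stability theorem for weak solutions of a moving boundary FSI with an undamped thick solid.

\subsection{PDE Model}

Let $I=(0,\pi)$. For a positive continuous function $g$ on $\overline I$, put $\Omega_g=\{(x,y):x\in I,\ 0<y<g(x)\}$. The thin layer has vertical displacement $\eta(t,x)$, and the fluid occupies $\Omega_f(t)=\Omega_{h(t)}$, where $h=1+\eta$. The thick layer has displacement $w$, reference domain $\Omega_s=I\times(1,2)$, and stress
\[
S(w)=2\mu_s\mathbf D(w)+\lambda_s(\dv w)\,\mathrm{Id},\qquad \mu_s,\lambda_s>0,
\]
where $\mathbf D$ is the symmetric gradient. The other physical constants are normalized; their values play no role. The system reads
\begin{equation}\label{fluid}
\left\{\begin{array}{ll}
u_t+(u\cdot\nabla)u=\dv(2\mathbf D(u)-p\,\mathrm{Id}),\quad \dv u=0&\text{in }\Omega_f(t),\\
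u_2=0,\quad \partial_yu_1=0&\text{on }y=0,\\
u_2=0,\quad p+\frac12|u|^2=P_{in/out}(t)&\text{on }x=0,\ x=\pi;
\end{array}\right.
\end{equation}
\begin{equation}\label{thin}
\left\{\begin{array}{ll}
\eta_{tt}-\eta_{xx}=S(w)e_2\cdot e_2|_{y=1}-(2\mathbf D(u)-p\,\mathrm{Id})(-\eta_x,1)\cdot e_2|_{y=h}&\text{on }I,\\
u|_{y=h}=\eta_te_2,\quad w|_{y=1}=\eta e_2,\quad \eta|_{\partial I}=0;
\end{array}\right.
\end{equation}
\begin{equation}\label{thick}
\left\{\begin{array}{l}
w_{tt}=\dv S(w)\ \text{ in }\Omega_s,\\
w=0\ \text{ on }x=0,\pi,\qquad S(w)e_2=0\ \text{ on }y=2.
\end{array}\right.
\end{equation}
We assume throughout that $P_{in},P_{out}\in L^2(0,\infty)$; this covers any pressure pulse of finite duration.

Put $a(w,z)=\int_{\Omega_s}S(w):\mathbf D(z)$. The spaces of displacements and velocities are
\begin{align*}
\V&=\{[\psi,\xi]\in H^1_0(I)\times H^1(\Omega_s)^2:\ \xi|_{x=0,\pi}=0,\ \xi|_{y=1}=\psi e_2\},\qquad \V_0=\{\xi:[0,\xi]\in\V\},\\
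W(h)&=\{u\in H^1(\Omega_h)^2:\ \dv u=0,\ u_2|_{y=0}=0,\ u_2|_{x=0,\pi}=0,\ u_1|_{y=h}=0\}.
\end{align*}
Traces on $y=h$ are limits along almost every vertical line, and we write $\gamma u=u_2|_{y=h}$. By Korn's inequality, $\|[\psi,\xi]\|_\V^2=\|\psi_x\|^2+a(\xi,\xi)$ is a Hilbert norm. The thick and total energies are
\[
E_s=\tfrac12\big(\|w_t\|^2+a(w,w)\big),\qquad E=E_s+\tfrac12\big(\|u\|^2_{\Omega_f(t)}+\|\eta_t\|^2+\|\eta_x\|^2\big).
\]
Initial data consist of $[\eta_0,w_0]\in\V$, with $1+\eta_0>0$, and square integrable velocities $u_0,\eta_1,w_1$.

A \emph{weak solution} on $(0,T)$, $T\le\infty$, is a triple $[u,\eta,w]$ with the following two properties. First, $[\eta,w]$ takes values in $\V$ and starts from $[\eta_0,w_0]$, and
\[
h>0,\qquad u(t)\in W(h(t)),\qquad \gamma u=\eta_t,\qquad \operatorname*{ess\,sup}_{(0,T)}E+\int_0^T\|\nabla u\|^2_{\Omega_f(t)}dt<\infty .
\]
Second,
\begin{equation}\label{weak}
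\mathcal F(\varphi)+\int\big[(\eta_x,\psi_x)-(\eta_t,\psi_t)+a(w,\xi)-(w_t,\xi_t)\big]dt=(u_0,\varphi(0))+(\eta_1,\psi(0))+(w_1,\xi(0)),
\end{equation}
where $\mathcal F(\varphi)=\int[\mathcal G(\varphi)-(u,\varphi_t)_{\Omega_f(t)}]\,dt$ and
\begin{align*}
\mathcal G(\varphi)={}&\int_{\Omega_f(t)}\Big[2\mathbf D(u):\mathbf D(\varphi)+\tfrac12(u\cdot\nabla)u\cdot\varphi-\tfrac12(u\cdot\nabla)\varphi\cdot u\Big]-\tfrac12\int_I\eta_t^2\psi\\
&-P_{in}\int_0^1\varphi_1|_{x=0}\,dy+P_{out}\int_0^1\varphi_1|_{x=\pi}\,dy .
\end{align*}
The test functions have compact support in $t\in[0,T)$, and $[\psi,\xi]$ is $C^1$ with values in $\V$. The field $\varphi$ is smooth and solenoidal on $\overline I\times[0,\infty)$, has $\varphi_2=0$ on $y=0$ and on $x=0,\pi$, and equals $\psi e_2$ near $\{y\ge h\}$.

The existence theorem of \cite{MC} provides a weak solution on some $(0,T)$ such that
\begin{equation}\label{EI}
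E(t)+c\int_0^t\|\nabla u\|^2\le E(0)+C\int_0^t(P_{in}^2+P_{out}^2)\qquad\text{for a.e. }t,
\end{equation}
and either $T=\infty$ or $\min h(t)\to0$ as $t\to T$. (The test class of \cite{MC} contains ours. Its dissipation is written with $\mathbf D(u)$, but $2\|\mathbf D(u)\|^2=\|\nabla u\|^2$ under these boundary conditions; cf.\ \cite{CDEG}.) We study weak solutions on $(0,\infty)$ for which the channel does not collapse:
\begin{equation}\label{NC}
h_0:=\inf_{(0,\infty)\times I}h>0 .
\end{equation}

\subsection{Novelty and Challenges}

Weak solutions are not known to be unique, to satisfy the energy equality, or to have precompact orbits, so no invariance principle applies. Moreover, high frequency waves in the thick layer are damped arbitrarily slowly. One must show that the nonlinear terms cannot keep moving energy to ever higher frequencies, where it would survive.

We test the weak solution against backward solutions of a linear Stokes-wave-Lam\'e system on the flat channel. Because the thin layer has mass, the interface velocity of these linear solutions is one derivative smoother than finite energy (Proposition \ref{smooth}). This effect, in the spirit of \cite{HZ,M15}, makes them usable as test functions. The resulting errors must then be summable over all unit time intervals. There are two main obstacles.

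(i) The interface is only in $H^1(I)$, so the fluid domain need not be Lipschitz. We flatten a smoothed interface instead. This leaves an error proportional to the thickness of the remaining strip, and Theorem \ref{reg} says that these thicknesses are summable. Its proof needs more than the trace estimate for scalar functions on H\"older subgraphs \cite{M14}. We prove a stronger estimate for solenoidal fields, by a martingale decomposition along the horizontal chords of the fluid domain (Lemma \ref{trace}).

(ii) The interface transmits only the normal traction of the thick layer. The overdetermined eigenvalue problem therefore lacks full Cauchy data, in contrast with \cite{AGM,AG}, and Holmgren's theorem does not apply. We exclude undamped modes by an expansion at a clamped corner (Proposition \ref{spec}).

Several of our tools are standard. These include Rellich multipliers for hidden regularity \cite{LLT}, the extension of $u$ by $\eta_te_2$ \cite{CDEG}, and Piola transforms of test functions \cite{LR}. Gaining regularity of the structure from special test functions is an idea used in \cite{MS}.

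\subsection{Notation}

We write $\|\cdot\|_D$ and $(\cdot,\cdot)_D$ for the norm and inner product of $L^2(D)$, and omit $D$ when it is clear. Gradients are spatial, and $\nabla^\perp=(-\partial_y,\partial_x)$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $h_0$ and $\operatorname{ess\,sup}E$, but never on time. We fix a smooth function $\chi$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. For $\mu=1,2,4,\dots$, the operators $\Lambda_\mu$ form a smooth Littlewood--Paley decomposition of sine series, with $\Lambda_\mu$ retaining the frequencies $\mu/2<k<2\mu$. On odd periodic extensions, $\Lambda_\mu$ is convolution at scale $1/\mu$ with a fixed Schwartz kernel of mean zero.

\section{Main Results}

Our first result describes the interface.

\begin{theorem}\label{reg}
Let $[u,\eta,w]$ be a weak solution of \eqref{fluid}--\eqref{thick} on $(0,\infty)$ which satisfies \eqref{NC}. Then $\eta\in H^1(0,\infty;H^{1/5}(I))$, and the numbers
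\[
\delta_n=\sup\big\{|\eta(t,x)-\eta(t,x')|-|x-x'|:\ n\le t\le n+1,\ x,x'\in I\big\}\ge 0
\]
satisfy $\sum_n\delta_n<\infty$.
\end{theorem}

With this information we obtain our main result.

\begin{theorem}\label{SS}
Let $[u,\eta,w]$ be a weak solution of \eqref{fluid}--\eqref{thick} on $(0,\infty)$ which satisfies \eqref{NC}. Then, as $t\to\infty$,
\[
E_s(t)\to0,\qquad \|\eta(t)\|_{L^\infty(I)}\to0,\qquad \int_t^{t+1}E(\tau)\,d\tau\to0 .
\]
If the energy inequality \eqref{EI} holds from almost every initial time, then also $\operatorname{ess\,lim}_{t\to\infty}E(t)=0$.
\end{theorem}

Thus each solution constructed in \cite{MC} either collapses the channel, in finite or infinite time, or returns to rest. The first alternative requires at least the energy
\[
E_*=\inf\big\{\tfrac12\|[\psi,\xi]\|_\V^2:\ \min\psi=-1\big\}\ge 2/\pi .
\]

\begin{corollary}\label{cor}
Let $P_{in}=P_{out}=0$ and $E(0)<E_*$. Then global weak solutions satisfying \eqref{EI} exist, and Theorem \ref{SS} applies to all of them. At least one of them has $\operatorname{ess\,lim}_{t\to\infty}E(t)=0$.
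\end{corollary}

No rate can be attached to Theorem \ref{SS}, even for small data.

\begin{theorem}\label{slow}
Let $P_{in}=P_{out}=0$, and let $R(t)>0$ tend to zero as $t\to\infty$. There are initial data of arbitrarily small energy for which every global weak solution satisfying \eqref{EI} has $\limsup_{t\to\infty}E_s(t)/R(t)=\infty$.
\end{theorem}

\begin{remark}
The threshold $E_*$ does not come from a perturbation argument. It is the least elastic energy of a closed channel, and it is independent of the viscosity and the densities. Whether collapse can actually occur above $E_*$ is not decided here.
\end{remark}

\begin{remark}
Theorem \ref{reg} and the three limits in Theorem \ref{SS} use no energy inequality. They need only bounded energy and finite total dissipation.
\end{remark}

\section{Regularization of the Interface--\textit{Proof of Theorem \ref{reg}}}

In this section and the next we fix a weak solution satisfying \eqref{NC}, and put
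\[
d(t)=\|\nabla u(t)\|_{\Omega_f(t)}+|P_{in}(t)|+|P_{out}(t)|,\qquad\text{so that } d\in L^2(0,\infty).
\]
The energy bound makes $h$ bounded and uniformly continuous in $(t,x)$.

\subsection{Traces on the interface}

We begin with the force exerted by the thick layer.

\begin{lemma}\label{hidden}
Let $J$ be an open interval. Let $[\zeta,z]\in L^\infty(J;\V)$ and $[\zeta_t,z_t]\in L^\infty(J;L^2\times L^2)$ have norms at most $M$, and suppose that $\frac d{dt}(z_t,\xi)+a(z,\xi)=0$ for all $\xi\in\V_0$. Then there is a function $\sigma[z]$, with $\|\sigma[z]\|_{J'\times I}\le CM$ on every subinterval $J'$ of length at most one, such that
\begin{equation}\label{sigma}
\tfrac d{dt}(z_t,\xi)+a(z,\xi)=-(\sigma[z],\psi)\qquad\text{for all }[\psi,\xi]\in\V .
\end{equation}
Moreover $[z,z_t]\in C(J;H^1\times L^2)$, and any two such pairs $[\eta,w]$, $[\zeta,z]$ satisfy
\begin{equation}\label{polar}
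\tfrac d{dt}\big[(w_t,z_t)+a(w,z)\big]=-(\sigma[w],\zeta_t)-(\sigma[z],\eta_t).
\end{equation}
\end{lemma}

\begin{proof}
Consider first a static pair $[\zeta,z]\in\V$ with $a(z,\xi)=-(F,\xi)$ on $\V_0$, where $F\in L^2$. Define $\sigma\in H^{-1}(I)$ by $\langle\sigma,\psi\rangle=-(F,\xi)-a(z,\xi)$ for $[\psi,\xi]\in\V$. With $m=\chi(y-1)$, we claim that
\begin{equation}\label{rellich}
c\|\sigma\|^2\le C\|[\zeta,z]\|_\V^2-(F,mz_y).
\end{equation}
Suppose $\zeta\in C_c^\infty(I)$. The Dirichlet problem for the Lam\'e system on a convex polygon is $H^2$-regular \cite{BS,Gr}. Applying this to a cutoff in $y$ of $z-\zeta e_2$, we see that $z\in H^2$ on the support of $m$, and $\sigma=(2\mu_s+\lambda_s)\partial_yz_2|_{y=1}$. Since $z_y=0$ on $x=0,\pi$, integration by parts gives
\[
(F,mz_y)=-\frac12\int_{y=1}\big[\mu_s|z_y|^2+(\mu_s+\lambda_s)|\partial_yz_2|^2-\mu_s\zeta_x^2\big]dx+O(\|z\|_{H^1}^2),
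\]
and \eqref{rellich} follows. For general $\zeta$, take $\zeta_j\in C_c^\infty(I)$ with $\zeta_j\to\zeta$ in $H^1_0$, and add to $z$ the extension of $(\zeta_j-\zeta)e_2$ which is $a$-orthogonal to $\V_0$. This leaves $F$ unchanged. The new pairs converge in $\V$ and their tractions converge in $H^{-1}$, so \eqref{rellich} passes to the limit.

Now mollify the given pair in time and apply \eqref{rellich} with $F=z_{tt}$. We have
\[
(z_{tt},mz_y)=\tfrac d{dt}(z_t,mz_y)+\tfrac12\|\zeta_t\|^2+\tfrac12(m'z_t,z_t).
\]
Integration in time bounds the mollified tractions by $CM$, which gives $\sigma[z]$ and \eqref{sigma}. Identity \eqref{polar} holds for mollified pairs by \eqref{sigma}, and passes to the limit. For the difference of two mollifications, the thick energy and, by \eqref{polar}, its derivative tend to zero in $L^1_{loc}(J)$. The mollifications thus converge locally uniformly in $H^1\times L^2$.
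\end{proof}

We turn to the fluid. The essential estimate is the second one in \eqref{tr2}. Bernstein's inequality and the first one would give it with exponent $1/2$ in place of $1/4$, and that would not suffice.

\begin{lemma}\label{trace}
Fix a time, and let $u\in W(h)$ and $\psi=\gamma u$. The extension of $u_1$ by zero above the graph is in $H^1$, and
\begin{equation}\label{tr1}
\|u\|+\|\psi\|_{L^3}+\|\psi\|_{H^{1/5}}\lesssim\|\nabla u\| .
\end{equation}
If $|h(x)-h(x')|\le|x-x'|+\ell$ for all $x,x'$, where $0<\ell\le1$, then
\begin{equation}\label{tr2}
\|\Lambda_\mu\psi\|\lesssim(\ell+1/\mu)^{1/2}\|\nabla u\|,\qquad \|\Lambda_\mu\psi\|_{L^\infty}\lesssim(1+\mu\ell)^{1/4}\|\nabla u\| .
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1 (Extension).} Reflect $h$ and $u_1$ evenly, and $u_2$ and $\psi$ oddly, to $2\pi$-periodic functions. Set $u=\psi e_2$ above the graph. Since $u_1$ vanishes on the graph,
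\[
\int_{\Omega_h}|u_1|\,\big|\nabla[\chi((h-y)/\varepsilon)]\big|\lesssim\sqrt\varepsilon\,(1+\|h_x\|)\|\partial_yu_1\|\to0\qquad(\varepsilon\to0).
\]
So the gradient of the extended $u_1$ has no singular part, and $u_1\in H^1$. In particular $\partial_yu_2=-\partial_xu_1$ for all $y>0$, while $\partial_xu_2$ is controlled only below the graph. Integration along vertical lines gives $\|u\|_{\Omega_h}+\|\psi\|\lesssim\|\nabla u\|$.

\step{Step 2 ($L^2$ estimates).} Let $Q=(x_-,x_+)$ have length $\rho\le h_0$. Let $y_*=\min_{\overline Q}h$, and let $d_Q$ be the $L^2$ norm of $\nabla u$ on the part of the fluid domain over $Q$. Choose levels $y_j\in(y_*+(j-1)\rho,\,y_*+j\rho)$, $0\le j\le N$, with $y_N>\max_{\overline Q}h$, such that
\[
\rho\sum_j\|\partial_xf_j\|_{O_j}^2\le d_Q^2,\qquad\text{where } f_j=u_2(\cdot,y_j),\quad O_j=\{x\in Q:h(x)>y_j\}.
\]
Note that $O_0=Q$ and $O_N=\emptyset$. Let $\omega$ be the modulus of continuity of $h$, and $\psi_Q$ the mean of $\psi$ on $Q$. Vertical integration for $\psi-f_0$ and Poincar\'e's inequality for $f_0$ give $\|\psi-\psi_Q\|_Q^2\lesssim(\rho+\omega(\rho))d_Q^2$. Summing over a cover of bounded overlap, we obtain
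\[
\|\psi(\cdot+r)-\psi\|\lesssim(r+\omega(r))^{1/2}\|\nabla u\|.
\]
For $r=1/\mu$ the left side controls $\|\Lambda_\mu\psi\|$. This proves the first estimate in \eqref{tr2}. It also proves \eqref{tr1}, because $\omega(r)\lesssim\sqrt r$ and $H^{1/6}\subset L^3$.

\step{Step 3 (Decomposition along chords).} Let $\EE_j$ be the orthogonal projection in $L^2(Q)$ which replaces a function by its mean on each component of $O_j$, and leaves it unchanged off $O_j$. The ranges increase with $j$, so the projections $\EE_j-\EE_{j-1}$ are mutually orthogonal. Write $\psi-\psi_Q=\psi^{(1)}+\psi^{(2)}$, where
\[
\psi^{(1)}=\sum_{j=1}^N(\EE_j-\EE_{j-1})f_j,\qquad \psi^{(2)}=\sum_{j=1}^N(\EE_j-\EE_{j-1})(\psi-f_j).
\]
By orthogonality and Poincar\'e's inequality on the components of $O_{j-1}$,
\begin{equation}\label{good}
\|\psi^{(1)}\|_Q^2\lesssim\sum_j\big(\|f_j-f_{j-1}\|_Q^2+\rho^2\|\partial_xf_{j-1}\|^2_{O_{j-1}}\big)\lesssim\rho\,d_Q^2 .
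\end{equation}

Incompressibility gives $\psi-f_j=-\partial_xF_j$, where $F_j=\int_{y_j}^\infty u_1\,dy\in H^1(Q)$. Since $|F_j(x)|\le(h(x)-y_j)_+^{1/2}\sup_{x'}\|u_1(x',\cdot)\|$, the function $F_j$ vanishes at every point where $h\le y_j$. For $j\ge1$ there is such a point in $Q$, whence
\[
\sup_Q|F_j|\le\int_Q|\partial_xF_j|\le\sqrt{\rho(\rho+\ell)}\;d_Q .
\]
If $h(x_\pm)>y_j$, let $\nu_j^\pm$ be the indicator of the component of $O_j$ ending at $x_\pm$, divided by its length. Otherwise put $\nu_j^\pm=0$; in that case $F_j(x_\pm)=0$. The derivative $\partial_xF_j$ has mean zero on all other components, and vanishes a.e.\ off $O_j$. Hence, for $j\geq1$,
\[
\EE_j(\psi-f_j)=F_j(x_-)\nu_j^--F_j(x_+)\nu_j^+ .
\]
Also $\EE_{j-1}\nu_j^\pm=\nu_{j-1}^\pm$ whenever $\nu_j^\pm\ne0$. Therefore
\[
\psi^{(2)}=\sum_{j=1}^N\big[F_j(x_-)(\nu_j^--\nu_{j-1}^-)-F_j(x_+)(\nu_j^+-\nu_{j-1}^+)\big].
\]
For fixed $x$, the sequence $\nu_j^\pm(x)$ is nondecreasing and at most $1/|x-x_\pm|$ until it drops to zero, where it stays. Its total variation is at most $2/|x-x_\pm|$. Thus
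\begin{equation}\label{bad}
|\psi^{(2)}|\lesssim(1+\ell/\rho)^{1/2}d_Q\qquad\text{on the middle third of }Q .
\end{equation}

\step{Step 4 (The uniform estimate).} Given an interval $Q'$ of length $r$, let $Q$ be the concentric interval of length $\rho=3\max(r,\sqrt{r\ell})$. By \eqref{good} and \eqref{bad},
\[
\frac1r\int_{Q'}|\psi-\psi_{Q'}|\lesssim\Big(\sqrt{\rho/r}+\sqrt{1+\ell/\rho}\Big)\|\nabla u\|\lesssim(1+\ell/r)^{1/4}\|\nabla u\| .
\]
(If $\rho>h_0$, then $r\gtrsim1$ and this follows from Step 1.) So the mean oscillation of $\psi$ is $O((1+\mu\ell)^{1/4}\|\nabla u\|)$ on all intervals of length at least $1/\mu$. To estimate $\Lambda_\mu\psi(x)$, subtract from $\psi$ its mean on $(x-1/\mu,x+1/\mu)$ and sum over dyadic annuli around $x$. This gives the second estimate in \eqref{tr2}.
\end{proof}

\subsection{Decay of the interface in weak norms}

\begin{lemma}\label{G}
Fix a time and $0<\ell\le1$. Let $g$ satisfy $g\gtrsim1$, $|g_x|\lesssim1$ and $0\le h-g\lesssim\ell$. If $\varphi\in H^1$ equals $\psi e_2$ for $y\ge g$, then
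\[
|\mathcal G(\varphi)|\lesssim d\big(\|\varphi\|_{H^1(\Omega_g)}+\sqrt\ell\,\|\psi_x\|\big)+d^2\big(\|\varphi\|_{\Omega_g}+\|\psi\|_{L^3}\big).
\]
\end{lemma}

\begin{proof}
The viscous and pressure terms are immediate, and $\int\eta_t^2|\psi|\lesssim d^2\|\psi\|_{L^3}$ by \eqref{tr1}. On the Lipschitz domain $\Omega_g$, Ladyzhenskaya's inequality and the energy bound give $\|u\|_{L^4}^2\lesssim d$. The convective terms there are thus bounded by a multiple of
\[
d\|\nabla\varphi\|+d^{3/2}\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{1/2}\lesssim d\|\varphi\|_{H^1}+d^2\|\varphi\| .
\]
On the strip $\Sigma=\{g<y<h\}$, vertical integration gives $\|u-\eta_te_2\|_\Sigma\lesssim\ell d$. Since $\|u\|\lesssim 1$ and $\|\eta_t\|\lesssim\min(1,d)$, it follows that
\begin{equation}\label{strip}
\|u\|_\Sigma\lesssim\sqrt\ell\,\min(d,\sqrt d).
\end{equation}
Therefore
\[
\int_\Sigma|u||\nabla u||\psi|\lesssim\sqrt\ell\,d^{3/2}\|\psi\|^{1/2}\|\psi_x\|^{1/2}\lesssim\sqrt\ell\,d\|\psi_x\|+d^2\|\psi\|.
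\]
Finally, $(u\cdot\nabla)\varphi\cdot u=u_1u_2\psi_x$ in $\Sigma$. With $u_1$ extended by zero, the function $U(x,y)=u_1(x,g(x)+y)$, $y>0$, has $\|U\|\lesssim\ell d$ and $\|U_x\|\lesssim d$. So $\sup_x\|U(x,\cdot)\|\lesssim\sqrt\ell\,d$, and $\int_\Sigma|u_1u_2\psi_x|\lesssim\sqrt\ell\,d\|\psi_x\|$.
\end{proof}

Call $\varphi$ \emph{admissible} if it is of class $H^1$ in $(t,x,y)$ on bounded sets, has compact support in $t\in(0,\infty)$, is solenoidal, has $\varphi_2=0$ on $y=0$ and $x=0,\pi$, and equals $\psi e_2$ for $y\ge h-\varepsilon$, for some $\varepsilon>0$. For such fields,
\begin{equation}\label{red}
\mathcal F(\varphi)+\int\big[(\eta_x,\psi_x)-(\eta_t,\psi_t)-(\sigma[w],\psi)\big]dt=0 .
\end{equation}
For smooth $\varphi$ this is \eqref{weak} combined with \eqref{sigma}. In general, reflect $\varphi_1$ evenly and $\varphi_2$ oddly across the three flat sides, and mollify. Lemma \ref{G}, with a function $g$ between $h-\varepsilon/2$ and $h$ that is Lipschitz in $x$, justifies the limit.

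\begin{lemma}\label{weakdecay}
We have $\eta\in H^1(0,\infty;H^{1/5}(I))$. As $t\to\infty$, $\|\eta(t)\|_{H^\alpha}\to0$ for every $\alpha<1$, and $\int_t^{t+1}\|\eta_x\|^2\to0$.
\end{lemma}

\begin{proof}
By \eqref{tr1}, $\eta_t\in L^2(0,\infty;H^{1/5})$. Define
\[
\mathcal E\psi=\nabla^\perp\Big[(1-\chi(2y/h_0))\int_0^x\psi\Big].
\]
Lemma \ref{G}, with $g=h_0/2$ and $\ell=1$, and \eqref{tr1} give
\begin{equation}\label{crude}
|\mathcal G(\mathcal E\psi)|\lesssim(d+d^2)\|\psi_x\|,\qquad |(u,\mathcal E\psi)|\lesssim d\|\psi\|.
\end{equation}
Let $\mathcal A:\V\to\V'$ be the Riesz map, with pivot space $L^2\times L^2$. Let $X=\vartheta(t)[\eta,w]$, where $\vartheta$ is smooth, vanishes for $t\le1$ and equals $1$ for $t\ge2$. By \eqref{sigma}, \eqref{red} and \eqref{crude},
\[
X_{tt}+\mathcal AX=G_0+\partial_tG_1\quad\text{on }\mathbb R,\qquad G_0,G_1\in(L^1+L^2)(\mathbb R;\V').
\]
Choose a Schwartz function $K_0$ of integral one, with $\widehat K_0$ supported so near zero that $\mathcal A-\tau^2$ is invertible on the support. Then $\widehat K=\widehat K_0\,(\mathcal A-\tau^2)^{-1}$ defines a Schwartz function $K$ with values in $\mathcal L(\V',\V)$, and
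\[
K_0*X=K*G_0+K'*G_1\in L^2(\mathbb R;\V).
\]
On the other hand, $\vartheta\eta-K_0*(\vartheta\eta)=K_1*(\vartheta\eta)_t$, where $K_1=\mathbf 1_{t>0}-\int_{-\infty}^tK_0$ is integrable. Hence $\eta\in L^2(0,\infty;H^{1/5})$. The first limit follows by interpolation with the energy bound.

For the second, let $\theta$ be a translate of a fixed cutoff, equal to $1$ on $[t,t+1]$, and take $\varphi=\mathcal E(\theta^2\eta)$ in \eqref{red}. We obtain
\[
\int\theta^2\|\eta_x\|^2\lesssim\int_{\operatorname{supp}\theta}\big(d+d^2+\|\sigma[w]\|\,\|\eta\|\big),
\]
and the right side tends to zero by Lemma \ref{hidden} and the first limit.
\end{proof}

\subsection{Transfer of test functions from the flat channel}

For $n\ge2$ put $J_n=(n-1,n+2)$ and
\[
D_n=2^{-n}+\int_{J_n}d^2,\qquad \ell_n=\delta_{n-1}+\delta_n+\delta_{n+1}+D_n,\qquad m_n=\sup_{J_n}\|\eta\|_{H^{1/5}}^2 .
\]
By Lemma \ref{weakdecay}, $\sum(D_n+m_n)<\infty$ and $\ell_n\to0$. On $J_n$ we have $|h(t,x)-h(t,x')|\le|x-x'|+\ell_n$. Points of the flat channel $\Omega_1=I\times(0,1)$ are denoted by $(x,s)$.

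\begin{lemma}\label{transfer}
For all large $n$ there are a linear map $T_n$ and fields $v_n,\tilde u_n$ on $J_n\times\Omega_1$ with the following properties.

\noindent{\rm(i)} Let $\phi\in H^1(J_n\times\Omega_1)$ have compact support in $t\in J_n$, with $\phi(t)\in W(1)$ and $\psi=\gamma\phi\in H^1(J_n\times I)$. Then $T_n\phi$ is admissible, equals $\psi e_2$ near the interface, and
\[
\Big|\mathcal F(T_n\phi)+\int(v_n,\phi_t)\,dt\Big|\lesssim\sqrt{D_n}\,\|\nabla\phi\|_{J_n\times\Omega_1}+\ell_n\big(\|\phi\|_{H^1(J_n\times\Omega_1)}+\|\psi\|_{H^1(J_n\times I)}\big).
\]
{\rm(ii)} We have $\tilde u_n(t)\in W(1)$ and
\[
\|v_n\|+\|\nabla\tilde u_n\|\lesssim d,\qquad \|\gamma\tilde u_n-\eta_t\|\lesssim\sqrt{\ell_n}\,d,\qquad \int_0^1\|(v_n-\tilde u_n)(\cdot,\cdot,s)\|_{J_n\times I}\,ds\lesssim\ell_n+m_n .
\]
\end{lemma}

\begin{proof}
We drop the index $n$, and recall that $D\le\ell$.

\step{Step 1 (Change of variables).} Let $h_r$ be the mollification in $x$ of the even periodic extension of $h$, by an even nonnegative kernel supported in $[-r,r]$. For $r\ge\ell$,
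\[
|h_r-h|\le2r,\qquad|\nabla_{x,r}h_r|\le C,\qquad|\nabla^2_{x,r}h_r|\le C/r .
\]
With a small fixed $\kappa>0$, put
\[
r(s)=\ell+\kappa(1-s),\qquad Z(t,x,s)=s\,\big(h_{r(s)}(t,x)-3\ell\big),\qquad g=Z|_{s=1}.
\]
Since $h\to1$ uniformly and $\ell_n\to0$, we have for large $n$
\[
\tfrac12\le Z_s\le2,\qquad|Z_x|\lesssim1,\qquad|\nabla^2Z|\lesssim1/r(s),\qquad\ell\le h-g\le5\ell .
\]
Also $Z_x=0$ on $x=0,\pi$, and $\sup_s\|Z_t(t,\cdot,s)\|_I\lesssim\|\eta_t\|\lesssim1$. For each fixed $n$, the function $Z$ and its spatial derivatives are Lipschitz in $t$. We identify $\Omega_1$ with $\Omega_g$ through $(x,s)\mapsto(x,Z)$, and write $\hat u(x,s)=u(x,Z)$.

\step{Step 2 (Proof of (i)).} Define
\[
(T\phi)(x,Z)=\Big(\frac{\phi_1}{Z_s},\ \phi_2+\frac{Z_x\phi_1}{Z_s}\Big)(x,s)\quad\text{in }\Omega_g,\qquad T\phi=\psi e_2\quad\text{for }y\ge g .
\]
In $\Omega_g$, the stream function of $T\phi$ is that of $\phi$, carried over by the change of variables. The two definitions agree on $y=g$, so $T\phi$ is admissible. The variable coefficients multiply only $\phi_1$, which vanishes at $s=1$. Hardy's inequality therefore gives $\|T\phi\|_{H^1(\Omega_g)}\lesssim\|\nabla\phi\|$. Moreover, $\sup_t\|\phi\|$ and $\sup_t\|\psi\|_{L^3}$ are controlled by the space-time $H^1$ norms. By Lemma \ref{G}, $\int\mathcal G(T\phi)\,dt$ obeys the required bound.

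It remains to treat $(u,\partial_tT\phi)$. By \eqref{strip}, the strip contributes $O(\ell d\|\psi_t\|)$. Differentiating the stream function in time, we find in $\Omega_g$
\[
\partial_tT\phi=T\phi_t+\nabla^\perp\mathcal R,\qquad\mathcal R(x,Z)=Z_t\phi_1/Z_s .
\]
The function $\mathcal R$ vanishes on $y=0$ and $y=g$, and $u_2$ vanishes on $x=0,\pi$. Integration by parts thus gives
\[
|(u,\nabla^\perp\mathcal R)_{\Omega_g}|\lesssim d\,\|Z_t\phi_1\|\lesssim d\,\|\phi_1\|_{L^2_sL^\infty_x}\lesssim d\,\|\nabla\phi\|.
\]
Finally $(u,T\phi_t)_{\Omega_g}=(v,\phi_t)_{\Omega_1}$, where $v=(\hat u_1+Z_x\hat u_2,\ Z_s\hat u_2)$. This proves (i).

\step{Step 3 (Proof of (ii)).} Clearly $\|v\|\lesssim d$. The field $u^\sharp=(Z_s\hat u_1,\ \hat u_2-Z_x\hat u_1)$ is solenoidal, and $u_2^\sharp=0$ on $s=0$ and $x=0,\pi$. Since $h-Z\lesssim r(s)$, Hardy's inequality for $u_1$ gives $\|u^\sharp\|_{H^1}\lesssim d$. Put $b=u_1^\sharp|_{s=1}=\sum_{k\ge0}b_k\cos kx$. Integration across the strip and the trace theorem give
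\[
\|b\|+\big\|u_2^\sharp|_{s=1}-\eta_t\big\|\lesssim\sqrt\ell\,d,\qquad\sum(1+k)b_k^2\lesssim d^2 .
\]
Define
\[
\tilde u=u^\sharp-\nabla^\perp\sum_{k\ge0}b_k\cos kx\;(1-s)\,\chi\big((1+k)(1-s)\big).
\]
Then $\tilde u\in W(1)$, $\gamma\tilde u=u_2^\sharp|_{s=1}$, $\|\nabla\tilde u\|\lesssim d$ and $\|\tilde u-u^\sharp\|\lesssim\sqrt\ell\,d$.

Next, $|v-u^\sharp|\lesssim|\nabla(Z-s)|\,|\hat u|$. On each line $s=\text{const}$ we have $\|\hat u\|_{L^6(I)}\lesssim d$ and, because $H^{1/6}\subset L^3$,
\[
\|\nabla(Z-s)\|_{L^3(I)}\lesssim\ell+r(s)^{-1-\frac16+\frac15}\|\eta\|_{H^{1/5}} .
\]
The power of $r(s)$ is integrable in $s$, uniformly in $\ell$. The last quantity in (ii) is therefore $O((\sqrt\ell+\sqrt m)\sqrt D)=O(\ell+m)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{reg}}

It remains to show that $\sum\delta_n<\infty$. Fix a large $n$, drop the index from $J_n,D_n,\ell_n,T_n$, and write $\eta_\mu=\Lambda_\mu\eta$.

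\step{Step 1 (A space-time estimate).} Let $\theta\in C_c^\infty(J)$ be a translate of a fixed cutoff, equal to $1$ on $[n,n+1]$. We claim that
\begin{equation}\label{Amu}
A_\mu:=\|\theta\eta_\mu\|_{H^1(J\times I)}\lesssim\ell+1/\mu .
\end{equation}
By \eqref{tr2} and $D\le\ell$, we have $\|\partial_t\eta_\mu\|_{J\times I}\lesssim\ell+1/\mu$. The energy bound gives $\|\eta_\mu\|_{J\times I}\lesssim1/\mu$. So only $\theta\partial_x\eta_\mu$ has to be estimated.

Let $\psi=\theta^2\Lambda_\mu\eta_\mu$, let $q$ be its primitive in $x$ of mean zero, and let $\phi=\nabla^\perp[\chi(\mu(1-s))q]$. Then
\[
\|\psi\|_{H^1(J\times I)}+\mu\|\psi\|_{J\times I}+\mu^{1/2}\|\phi\|_{H^1(J\times\Omega_1)}\lesssim A_\mu .
\]
Lemma \ref{transfer} gives $|\mathcal F(T\phi)|\lesssim(\sqrt{D/\mu}+\ell)A_\mu$. Lemma \ref{hidden} gives $|\int(\sigma[w],\psi)|\lesssim A_\mu/\mu$. Also $|\int(\eta_t,\psi_t)|\lesssim\|\partial_t\eta_\mu\|_{J\times I}A_\mu$. Hence \eqref{red} yields $\|\theta\partial_x\eta_\mu\|_{J\times I}^2\lesssim(\ell+1/\mu)A_\mu$, and \eqref{Amu} follows.

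\step{Step 2 (A uniform estimate).} On the time interval $[n,n+1]$, Bernstein's inequality with \eqref{Amu}, and \eqref{tr2}, give respectively
\[
\|\eta_\mu\|_{L^2_tL^\infty_x}\lesssim\mu^{-3/2}(1+\mu\ell),\qquad\|\partial_t\eta_\mu\|_{L^2_tL^\infty_x}\lesssim\sqrt D\,(1+\mu\ell)^{1/4}.
\]
Let $a_\mu=\sup_{[n,n+1]\times I}|\eta_\mu|$. The one-dimensional inequality $\sup|f|^2\le\|f\|^2+2\|f\|\|f'\|$, applied in time, shows that
\[
a_\mu\lesssim\mu^{-3/2}(1+\mu\ell)+D^{1/4}\mu^{-3/4}(1+\mu\ell)^{5/8}.
\]
We sum over dyadic $\mu$. For any $\mu_0\ge1$,
\[
\sum_{\mu\le1/\ell}\mu a_\mu\lesssim\mu_0\sup_{J\times I}|\eta|+\mu_0^{-1/2}+(D/\ell)^{1/4},\qquad
\sum_{\mu>1/\ell}a_\mu\lesssim\ell\,\big(\ell^{1/2}+(D/\ell)^{1/4}\big).
\]
The second sum converges because $5/8<3/4$. This is where the exponent $1/4$ in \eqref{tr2} is used.

\step{Step 3 (Summation in time).} Fix $\mu_0$ large and $\varepsilon>0$ small, and then let $n$ be large. If $D\le\varepsilon\ell$, Step 2 shows that on $[n,n+1]$ the function $\eta$ is the sum of a function of slope at most $1$ and a function bounded by $\ell/12$. Then $\delta_n\le\ell/6$. If $D>\varepsilon\ell$, then $\delta_n\le\ell\le D/\varepsilon$. In both cases
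\[
\delta_n\le\tfrac16(\delta_{n-1}+\delta_n+\delta_{n+1})+CD_n .
\]
Summing over $N\le n\le N'$, we obtain
\[
\frac12\sum_{n=N}^{N'}\delta_n\le\frac16(\delta_{N-1}+\delta_{N'+1})+C\sum_nD_n .
\]
The right side is bounded independently of $N'$. This proves Theorem \ref{reg}, and shows that
\begin{equation}\label{sum}
\sum_n(D_n+\ell_n+m_n)<\infty .
\end{equation}

\section{Strong Stability--\textit{Proof of Theorem \ref{SS}}}

Our test functions will come from a linear Stokes-wave-Lam\'e system on $\Omega_1$. For its stability we use the following criterion, as was done in \cite{AGM}.

\begin{theorem}[\cite{AB,LV}]\label{ABLV}
Let $B$ generate a bounded $C_0$-semigroup on a Hilbert space. If the spectrum of $B$ on $i\mathbb R$ is countable and $B^*$ has no eigenvalue on $i\mathbb R$, then $e^{Bt}\to0$ strongly as $t\to\infty$.
\end{theorem}

\subsection{Spectral analysis of the linear generator}

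Let
\[
\mathcal W=\{U=[\phi,\psi,\xi]:\ \phi\in W(1),\ [\psi,\xi]\in\V,\ \gamma\phi=\psi\},\qquad\Pi U=[\psi,\xi],
\]
with squared norm $\|\nabla\phi\|^2+\|\Pi U\|_\V^2$. The extension $\mathcal E$ shows that $\Pi$ maps onto $\V$. Let $\mathcal H$ be the closure of $\mathcal W$ in $L^2\times L^2\times L^2$, and let $\mathbf H=\V\times\mathcal H$. We declare that $[X,U]\in D(\A)$ and $\A[X,U]=[\Pi U,Y]$ if $U\in\mathcal W$, $Y\in\mathcal H$ and
\[
(Y,U')+(\nabla\phi,\nabla\phi')+(X,\Pi U')_\V=0\qquad\text{for all }U'=[\phi',\psi',\xi']\in\mathcal W .
\]
The spaces are complexified when necessary.

\begin{proposition}\label{spec}
The operator $\A$ generates a contraction semigroup on $\mathbf H$, and $e^{\A^*t}\to0$ strongly as $t\to\infty$.
\end{proposition}

\begin{proof}
\step{Step 1 (Generation).} We have $\operatorname{Re}(\A[X,U],[X,U])_{\mathbf H}=-\|\nabla\phi\|^2$. For $\lambda\ne0$, the equation $(\lambda-\A)[X,U]=[X^*,U^*]$ is equivalent to $X=(\Pi U+X^*)/\lambda$ together with
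\begin{equation}\label{res}
\lambda(U,U')+(\nabla\phi,\nabla\phi')+\lambda^{-1}(\Pi U,\Pi U')_\V=(U^*,U')-\lambda^{-1}(X^*,\Pi U')_\V,\qquad U'\in\mathcal W .
\end{equation}
For $\lambda>0$ this is solvable by Lax--Milgram, so the Lumer--Phillips theorem applies. If $\A[X,U]=0$, then $\Pi U=0$ and $\phi=0$, and then $X=0$ because $\Pi$ is onto.

\step{Step 2 (The overdetermined problem).} Let $\lambda=i\beta$ with $\beta$ real and nonzero. The sum of the second and third forms in \eqref{res} is coercive in modulus on $\mathcal W$, and $\mathcal W\subset\mathcal H$ is compact. By the Fredholm alternative, $i\beta$ is in the resolvent set if the homogeneous problem has only the zero solution. For such a solution, taking $U'=U$ and real parts gives $\phi=0$, and so $\psi=0$. Thus
\begin{equation}\label{over}
\xi\in\V_0,\qquad a(\xi,\xi')=\beta^2(\xi,\xi')\quad\text{for all }[\psi',\xi']\in\V .
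\end{equation}
We may assume that $\xi$ is real. Extend $\xi_1$ oddly and $\xi_2$ evenly across $y=1$. Any test field on $I\times(0,2)$ splits into a part with these parities, which is allowed in \eqref{over}, and a part with the opposite parities, which contributes nothing. Hence $-\dv S(\xi)=\beta^2\xi$ in $I\times(0,2)$. Since $\xi=0$ on $x=0$, the field $\xi$ is real analytic up to that side \cite{MN}, and in particular at the point $(0,1)$.

\step{Step 3 (Expansion at the corner).} Suppose that $\xi\ne0$. Let $P$ be the first nonzero homogeneous term of its Taylor series at $(0,1)$, and let $j$ be its degree. Then $\dv S(P)=0$. Also $P$ vanishes on both lines $x=0$ and $y=1$, so $j\ge2$. In the variable $\mathsf z=x+i(y-1)$, the Kolosov--Muskhelishvili representation \cite{Mu} reads
\[
P_1+iP_2=\varkappa A\mathsf z^j-j\overline A\,\mathsf z\overline{\mathsf z}^{\,j-1}-\overline B\,\overline{\mathsf z}^{\,j},\qquad\varkappa=\frac{\lambda_s+3\mu_s}{\lambda_s+\mu_s}\in(1,3),
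\]
with $A,B\in\mathbb C$. Evaluating at $\mathsf z=1$ and $\mathsf z=i$, we get
\[
\overline B=\varkappa A-j\overline A=(-1)^j\varkappa A+j\overline A .
\]
For even $j$ this forces $A=0$. For odd $j$ it gives $\varkappa|A|=j|A|$, so again $A=0$, since $j\ge3>\varkappa$. Then $B=0$ and $P=0$, a contradiction.

So the spectra of $\A$ and $\A^*$ meet $i\mathbb R$ at most in $0$, and $\A$ has no eigenvalue on $i\mathbb R$. Theorem \ref{ABLV} applies to $\A^*$.
\end{proof}

\subsection{The smoothing effect of the thin layer}

Consider data supported in the thick layer:
\begin{equation}\label{data}
\Phi_0=\big[[0,z_0],[0,0,z_1]\big],\qquad z_0\in\V_0,\quad z_1\in L^2(\Omega_s)^2,\quad a(z_0,z_0)+\|z_1\|^2\le1 .
\end{equation}
Write $e^{\A t}\Phi_0=[[\zeta,z],[\phi,\psi,z_t]]$. By approximation from $D(\A)$, we have $\psi=\zeta_t=\gamma\phi$, the pair $[\zeta,z]$ satisfies the hypotheses of Lemma \ref{hidden}, and
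\begin{equation}\label{lindiss}
\int_0^\infty\|\nabla\phi\|^2dt\le\tfrac12 .
\end{equation}
Extend $\zeta$, $\psi$ and $\phi$ by zero to $t<0$.

\begin{proposition}\label{smooth}
There is a function $f$, vanishing for $t<0$, such that for a.e.\ $t>0$
\begin{equation}\label{lin}
(\phi_t,\phi')+(\nabla\phi,\nabla\phi')=(f,\gamma\phi')\quad\text{for }\phi'\in W(1),\qquad\psi_t-\zeta_{xx}+f=\sigma[z].
\end{equation}
For every interval $J\subset\mathbb R$ of length $3$,
\begin{equation}\label{linreg}
\|\psi\|_{H^1(J\times I)}+\|\zeta_{xx}\|_{J\times I}+\|f\|_{J\times I}+\operatorname*{ess\,sup}_{0<s<1}\|\phi_t(\cdot,\cdot,s)\|_{J\times I}\le C,
\end{equation}
with $C$ independent of $J$ and $\Phi_0$.
\end{proposition}

\begin{proof}
In this proof a hat denotes the Laplace transform. By \eqref{res} and \eqref{sigma}, for $\operatorname{Re}\lambda>0$, $\phi'\in W(1)$ and $\psi'=\gamma\phi'\in H_0^1(I)$,
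\begin{equation}\label{lap}
\lambda(\hat\phi,\phi')+(\nabla\hat\phi,\nabla\phi')+\lambda(\hat\psi,\psi')+\lambda^{-1}(\hat\psi_x,\psi_x')=(\widehat{\sigma[z]},\psi').
\end{equation}
Expand $\phi_1$ in cosines, and $\phi_2$, $\psi$, $\sigma[z]$ in sines. The modes decouple. The mode $k=0$ is unforced and vanishes. For $k\ge1$, a mode of $W(1)$ has the form $(k^{-1}G'(s)\cos kx,\ G(s)\sin kx)$, with $G\in H^2(0,1)$ and $G(0)=G'(1)=0$. Up to the factor $\pi/2$, the squared $L^2$ norms of this field and of its gradient are
\[
\fm(G)=\int_0^1\big(k^{-2}|G'|^2+|G|^2\big),\qquad\fr(G)=\int_0^1\big(k^{-2}|G''|^2+2|G'|^2+k^2|G|^2\big)\ge k^2\fm(G).
\]
We use the same letters for the associated sesquilinear forms.

\step{Step 1 (The fluid profile).} Let $\operatorname{Re}\lambda\ge-1/2$ and $M=k+|\lambda|^{1/2}$. Then $|\lambda\fm+\fr|$ is comparable to $M^2\fm+\fr$. So there is a unique $G=G_{k,\lambda}$, analytic in $\lambda$, with $G(0)=G'(1)=0$, $G(1)=1$ and
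\begin{equation}\label{profile}
(\lambda\fm+\fr)(G,F)=0\qquad\text{for all }F\in H^2(0,1)\text{ with }F(0)=F(1)=F'(1)=0 .
\end{equation}
Integration by parts shows that the potential flow $G^0=\sinh ks/\sinh k$ also satisfies \eqref{profile}. Hence so does $G^1=G-G^0$, which has $G^1(0)=G^1(1)=0$ and $(G^1)'(1)=-k\coth k$. The function $k\coth k\,(1-s)\chi(M(1-s))$ has these same three boundary values, and for it $M^2\fm+\fr\lesssim M$. By coercivity, $\fm(G^1)\lesssim1/M$ and $\fr(G^1)\lesssim M$. Consequently
\[
\sup_s\big(|G^1|^2+k^{-2}|(G^1)'|^2\big)\lesssim1+\sqrt{\fm(G^1)\fr(G^1)}\lesssim1 .
\]
Adding $G^0$, we obtain
\begin{equation}\label{Gb}
\sup_s\big(|G|+|G'|/k\big)\lesssim1,\qquad\fm(G)\lesssim1,\qquad k\le\fr(G)\lesssim k+|\lambda|^{1/2}.
\end{equation}
The lower bound comes from $1=|G(1)|^2\le2\|G\|\|G'\|$.

\step{Step 2 (The interface symbol).} Put $\mathcal Z=\lambda\fm(G)+\fr(G)$. By \eqref{profile}, $\mathcal Z=(\lambda\fm+\fr)(G,2s-s^2)$, so $\mathcal Z$ is analytic in $\lambda$. By \eqref{lap}, the $k$-th mode of $\hat\phi$ has profile $\hat\psi_kG$, and
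\[
\hat\psi_k=\widehat{\sigma[z]}_k/\mathfrak p,\qquad\mathfrak p=\lambda+k^2/\lambda+\mathcal Z=\lambda(1+\fm(G))+k^2/\lambda+\fr(G).
\]
We claim that for some $\alpha_0\in(0,1/2)$, independent of $k$,
\begin{equation}\label{symbol}
|\mathfrak p|\gtrsim|\lambda|+k^2/|\lambda|\qquad\text{for }\operatorname{Re}\lambda\ge-\alpha_0,\ \lambda\ne0 .
\end{equation}
Fix a small $\varepsilon>0$ and use \eqref{Gb}. If $|\lambda|\ge k/\varepsilon$, the term $\lambda(1+\fm(G))$ dominates the other two. If $|\lambda|\le\varepsilon k$, the term $k^2/\lambda$ dominates. In the remaining range, $\operatorname{Re}\mathfrak p\ge k-C\alpha_0\varepsilon^{-2}\ge k/2$ for small $\alpha_0$. This proves \eqref{symbol}.

\step{Step 3 (Return to the time domain).} Define $f$ by $\hat f_k=\mathcal Z\hat\psi_k$. Up to sign, the modes of $\psi_t$, $\psi_x$, $\zeta_{xx}$, $f$ and the two components of $\phi_t(\cdot,\cdot,s)$ are obtained from those of $\sigma[z]$ by the multipliers
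\[
\frac\lambda{\mathfrak p},\qquad\frac k{\mathfrak p},\qquad\frac{k^2}{\lambda\mathfrak p},\qquad\frac{\mathcal Z}{\mathfrak p},\qquad\frac{\lambda G'(s)}{k\mathfrak p},\qquad\frac{\lambda G(s)}{\mathfrak p}.
\]
By \eqref{Gb} and \eqref{symbol}, these are analytic and bounded on $\operatorname{Re}\lambda>-\alpha_0$, uniformly in $k$ and $s$; the singularity at $0$ is removable. By the Paley--Wiener theorem they define causal operators, bounded on $L^2(e^{2\alpha_0t}dt)$. So each of the listed quantities, call it $q$, satisfies
\[
\int_0^te^{2\alpha_0\tau}\|q\|_I^2\,d\tau\lesssim\int_0^te^{2\alpha_0\tau}\|\sigma[z]\|_I^2\,d\tau\lesssim e^{2\alpha_0t},
\]
by Lemma \ref{hidden}. This gives \eqref{linreg}. Equations \eqref{lin} follow by inverting the transform.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{SS}}

\step{Step 1 (The test function).} Take a partition of unity $\theta_n(t)=\theta_0(t-n)$ with $\theta_n\in C_c^\infty(J_n)$. For large $N$ put $\Theta=\sum_{n\ge N}\theta_n$, so that $\Theta'$ is supported in $[N-1,N+1]$. Let $t^*>N+1$, and let $\Phi_0$ be as in \eqref{data}.

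We reverse time in the linear solution. From now on $\zeta,z,f$ denote the functions of Proposition \ref{smooth} evaluated at $t^*-t$, and $\phi,\psi$ denote the negatives of the previous ones, evaluated at $t^*-t$. Then $\psi=\zeta_t=\gamma\phi$, the bounds \eqref{lindiss} and \eqref{linreg} persist, and $\zeta,\phi,f$ vanish for $t>t^*$. For $t<t^*$,
\begin{equation}\label{back}
(\phi_t,\phi')-(\nabla\phi,\nabla\phi')=(f,\gamma\phi')\quad\text{for }\phi'\in W(1),\qquad\psi_t+f=\zeta_{xx}+\sigma[z].
\end{equation}
The finite sum $\varphi=\sum_{n\ge N}T_n(\theta_n\phi)$ is admissible, and equals $\Theta\psi e_2$ near the interface.

\step{Step 2 (The fluid terms).} Let $\varepsilon_n=\sqrt{D_n}\,\|\nabla\phi\|_{J_n\times\Omega_1}+\ell_n+m_n$. By Lemma \ref{transfer}(i), \eqref{linreg} and $\|\phi\|\lesssim\|\nabla\phi\|$,
\[
\mathcal F(T_n(\theta_n\phi))=-\int\theta_n(v_n,\phi_t)\,dt+O(\varepsilon_n).
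\]
We now use Lemma \ref{transfer}(ii) three times. The bound on $\phi_t$ in \eqref{linreg} lets us replace $v_n$ by $\tilde u_n$. Equation \eqref{back}, with $\phi'=\tilde u_n(t)$, replaces $(\tilde u_n,\phi_t)$ by $(f,\gamma\tilde u_n)$. The bound on $f$ lets us replace $\gamma\tilde u_n$ by $\eta_t$. Each replacement costs $O(\varepsilon_n)$. Summing in $n$, with \eqref{lindiss} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{force}
\mathcal F(\varphi)=-\int\Theta\,(f,\eta_t)\,dt+O(\varrho_N),\qquad\varrho_N=\Big(\sum_{n\ge N}D_n\Big)^{1/2}+\sum_{n\ge N}(\ell_n+m_n).
\end{equation}
The constant is independent of $N$, $t^*$ and $\Phi_0$. By \eqref{sum}, $\varrho_N\to0$.

\step{Step 3 (Duality).} Let $\mathcal B=(w_t,z_t)+a(w,z)+(\eta_x,\zeta_x)$. By \eqref{polar} and \eqref{back}, on $(0,t^*)$,
\[
\mathcal B'=(\eta_x,\psi_x)-(\eta_t,\psi_t+f)-(\sigma[w],\psi).
\]
Inserting \eqref{force} in \eqref{red}, we find $\int_0^{t^*}\Theta\mathcal B'\,dt-\int\Theta'(\eta_t,\psi)\,dt=O(\varrho_N)$. After an integration by parts, this reads
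\[
a(w(t^*),z_0)-(w_t(t^*),z_1)=\int_{N-1}^{N+1}\Theta'(t)\,\big(e^{\A(t^*-t)}\Phi_0,\Phi(t)\big)_{\mathbf H}\,dt+O(\varrho_N).
\]
Here $\Phi=[[\eta,w],-\mathbb P[0,\eta_t,w_t]]\in L^\infty(0,\infty;\mathbf H)$, and $\mathbb P$ is the orthogonal projection onto $\mathcal H$. Taking the supremum over $\Phi_0$, we obtain
\[
\|w_t(t^*)\|+\sup_{z_0\in\V_0,\ a(z_0,z_0)\le1}|a(w(t^*),z_0)|\lesssim\int_{N-1}^{N+1}\big\|e^{\A^*(t^*-t)}\Phi(t)\big\|_{\mathbf H}\,dt+\varrho_N .
\]
For fixed $N$, the integral tends to zero as $t^*\to\infty$, by Proposition \ref{spec} and dominated convergence. Since $N$ is arbitrary, the left side tends to zero.

\step{Step 4 (Conclusion).} Write $\eta(t^*)=\sum_kc_k\sin kx$, and put $\tilde w=\sum_kc_ke^{-k(y-1)}\sin kx\;e_2$. Then $w(t^*)-\tilde w\in\V_0$, and $\|\tilde w\|_{H^1}^2\lesssim\|\eta(t^*)\|\,\|\eta_x(t^*)\|\to0$. Together with Step 3, this gives
\[
a(w,w)=a(w,w-\tilde w)+a(w,\tilde w)\to0,
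\]
and so $E_s(t^*)\to0$. The other two limits now follow from Lemma \ref{weakdecay} and from $\|u\|+\|\eta_t\|\lesssim d$. If \eqref{EI} holds from almost every initial time, averaging over initial times in $(t-1,t)$ gives $\operatorname{ess\,lim}E(t)=0$. This proves Theorem \ref{SS}.

\medskip

\begin{proof}[Proof of Corollary \ref{cor}]
By homogeneity and \eqref{EI}, $h\ge1-\sqrt{E(0)/E_*}>0$. So the solution of \cite{MC} is global, and every global solution with \eqref{EI} satisfies \eqref{NC}.

For the last assertion we may assume $E(0)>0$. By Theorem \ref{SS}, there is a Lebesgue point $t_1\ge1$ of $t\mapsto[\mathbf 1_{\Omega_f}u,\eta_t,w_t]$ at which \eqref{EI} holds and $E(t_1)\le E(0)/2$. Continue from $t_1$ with a solution of \cite{MC} having these data. The terms at $t_1$ in \eqref{weak} cancel, so the concatenation is a weak solution. It satisfies \eqref{EI}, and $E\le E(0)/2$ a.e.\ after $t_1$. Repeating this at times $t_{j+1}\ge t_j+1$ gives a solution with $E\le2^{-j}E(0)$ a.e.\ after $t_j$.
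\end{proof}

\section{Absence of a Decay Rate--\textit{Proof of Theorem \ref{slow}}}

\step{Step 1 (Weakly observed modes).} Let $\xi_j$ be the $L^2$-orthonormal eigenfunctions of $a$ on $\V_0$, with eigenvalues $\beta_j^2>0$. The solution $\beta_j^{-1}e^{i\beta_jt}\xi_j$ of the thick equation has traction $e^{i\beta_jt}\sigma_j$, where $\sigma_j$ is real. By Lemma \ref{hidden}, $\|\sigma_j\|\le C$. We claim that
\begin{equation}\label{small}
\liminf_{j\to\infty}\|\sigma_j\|_{H^{-1/5}}=0 .
\end{equation}
Comparison with the Dirichlet Laplacian gives $\beta_j^2\lesssim j$. So there are clusters $\mathcal C=\{j:\beta\le\beta_j<\beta+1\}$ of arbitrarily large cardinality. Fix $k$, put $c_j=(\sigma_j,\sin kx)$, and apply Lemma \ref{hidden} to $\sum_{\mathcal C}c_j\beta_j^{-1}e^{i\beta_jt}\xi_j$. This gives
\[
(\cos1)^2\Big(\sum_{\mathcal C}c_j^2\Big)^2\le\int_0^1\Big|\sum_{\mathcal C}c_j^2e^{i(\beta_j-\beta)t}\Big|^2dt\le C\sum_{\mathcal C}c_j^2 ,
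\]
so $\sum_{\mathcal C}c_j^2\le C$. For any $K$, some $j\in\mathcal C$ therefore has $\|\sigma_j\|^2_{H^{-1/5}}\lesssim K/\#\mathcal C+K^{-2/5}$. This proves \eqref{small}.

\step{Step 2 (The data).} Choose $t_n\to\infty$ with $R(t_n)\le8^{-n}$, and then distinct indices $j_n$ with $\sqrt{t_n}\,\|\sigma_{j_n}\|_{H^{-1/5}}\le4^{-n}$. Let $w_1=\varepsilon\sum_n2^{-n}\xi_{j_n}$, and let all other initial data vanish. For small $\varepsilon>0$ we have $E(0)<E_*$. Every global weak solution with \eqref{EI} then satisfies \eqref{NC}, and $\eta_t\in L^2(0,\infty;H^{1/5})$.

Apply \eqref{polar} with $\zeta=0$ and $z=\beta_{j_n}^{-1}\sin(\beta_{j_n}t)\,\xi_{j_n}$. Here $\|z_t\|^2+a(z,z)=1$, and by \eqref{weak} the bracket in \eqref{polar} tends to $\varepsilon2^{-n}$ as $t\to0$. Therefore
\[
\sqrt{2E_s(t_n)}\ge\varepsilon2^{-n}-\sqrt{t_n}\,\|\sigma_{j_n}\|_{H^{-1/5}}\|\eta_t\|_{L^2(0,\infty;H^{1/5})}\ge\varepsilon2^{-n}-C4^{-n}.
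\]
Hence $E_s(t_n)/R(t_n)\to\infty$, which proves Theorem \ref{slow}.

\end{document}
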